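\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\RG}{\mathbf R\Gamma}

\begin{document}

\title[A del Pezzo--Bertini theorem for $d$-regularity]{On the structure of $d$-regular varieties and a del Pezzo--Bertini theorem for $d$-linear resolutions}
\author{Claude}
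\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^{n+e}$ be a complex projective variety of dimension $n$. We extend to every $d$ the classical description of $2$-regular varieties.

First, we prove that if $X$ has property $\N_{d,e}$, for instance if $X$ is $d$-regular, then $X$ is birationally fibered over a base of dimension at most $d-1$, with fibers whose degree is bounded in terms of $d$ alone. The singularities of $X$ are arbitrary. Next, we classify the arithmetically Cohen--Macaulay varieties of dimension at least $d-1$ with $d$-linear resolution and rational singularities. Apart from hypersurfaces and cones over the members of finitely many families, they are scrolls over $(d-1)$-folds, characterized by an acyclicity condition. Finally, we construct smooth examples with $3$-linear resolution, in every dimension $n\ge2$, which are not determinantal. This answers a question of Ahn, Han and Kwak.
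\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the oldest links between syzygies and geometry is that a variety with the simplest possible Betti table has a very special shape. By Eisenbud--Goto \cite{EG}, a nondegenerate variety is $2$-regular exactly when it has minimal degree. Such varieties were classified long ago (see \cite{EH}):
\begin{itemize}
\item (del Pezzo, Bertini) A variety of minimal degree is a quadric hypersurface, a cone over the Veronese surface, or a rational normal scroll.
\end{itemize}
The aim of this article is to find the corresponding statement for regularity $d$.

We work over $\C$, and varieties are irreducible and reduced. Let $X\subset\P^N=\P(V)$ have dimension $n$ and codimension $e$, and put $R=\Sym V$ and $R_X=R/I_X$. Following \cite{EGHP1}, $X$ has \emph{property $\N_{d,p}$} if $\operatorname{Tor}^R_i(R_X,\C)_{i+j}=0$ for $i\le p$ and $j\ge d$. A $d$-regular variety has this property for all $p$.

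Ahn, Han and Kwak \cite{AHK} showed that the role of varieties of minimal degree is taken over, in higher degree, by the arithmetically Cohen--Macaulay (ACM) varieties with $d$-linear resolution. Among varieties satisfying their nondegeneracy condition $\mathrm{ND}(d-1)$, these are the ones with maximal Betti numbers in the first strand, and also the ones with property $\N_{d,e}$. They regarded a classification of $d$-regular algebraic sets as inaccessible for $d\ge3$. In \cite[Question 3]{AHK} they asked for a geometric classification of ACM $d$-linear varieties. They also asked whether these come from secant varieties, outside small dimension and codimension, and whether they are determinantal when $d=3$ and $n\ge2$.

The closest earlier results that we know are the following.
\begin{itemize}
\item (Eisenbud--Green--Hulek--Popescu \cite{EGHP2}) A classification of $2$-regular algebraic sets.
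\item (Kwak--Park \cite{KP}) A classification, by adjunction theory, of the smooth varieties whose structure sheaf is $2$-regular. These include the smooth $3$-regular varieties.
\item (Choe--Kwak \cite{CK}) Higher secant varieties of minimal degree and codimension at least two are determinantal.
\end{itemize}

Our first result applies to every $d$, with no restriction on singularities. For a resolution $Y\to X$, with $H$ the pullback of the hyperplane class, set
\[p_t(X)=h^0(Y,K_Y+tH).\]
This number does not depend on $Y$. A \emph{rational fibration} is a dominant rational map with irreducible general fiber. Fibers are always replaced by their closures.

\begin{thm}[Structure of $d$-regular varieties]\label{A}
For every $d\ge2$ there is a constant $D(d)$ with the following property. Let $X\subset\P^{n+e}$ be a variety of dimension $n\ge d$ with property $\N_{d,e}$, or more generally with $p_{n-d+1}(X)=0$. Then there is a rational fibration $X\dashrightarrow B$, with general fiber $F$, such that
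\begin{itemize}
\item[(a)] $\dim B\le d-1$, and $F$ is a linear space if equality holds;
\item[(b)] $\deg F\le D(d)$;
\item[(c)] $p_{n-d+1}(F)=0$.
\end{itemize}
\end{thm}

The constant is independent of the dimension, codimension and degree of $X$, and the bound in (a) is sharp (Example \ref{sharp}). Conversely, (c) implies $p_{n-d+1}(X)=0$ by restriction to a general fiber. So the theorem characterizes this vanishing. It is a counterpart, for arbitrary varieties, of theorems of Haase--Nill--Payne \cite{HNP} and Nill--Ziegler \cite{NZ} on projections of lattice polytopes without interior lattice points.

For linear resolutions we can say much more. A sheaf is called \emph{acyclic} if all its cohomology groups vanish, including $H^0$. Projective bundles parametrize quotients.

\begin{definition}[Acyclic scroll]\label{def}
Let $B$ be a smooth projective variety of dimension $d-1$ with $H^i(\cO_B)=0$ for $i>0$. Let
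\begin{equation}\label{ME}
0\to M\to V\otimes\cO_B\to E\to0
\end{equation}
be an exact sequence of vector bundles with $E\ne0$ and $\operatorname{rank}M\ge d$. If $\bigwedge^jM$ is acyclic for $1\le j\le d-1$, we call the image of $\P(E)\to\P(V)$ an \emph{acyclic scroll} over $B$.
\end{definition}

For $d=2$ this forces $B=\P^1$ and $M=\bigoplus\cO(-1)$, and we get the rational normal scrolls.

\begin{thm}[Del Pezzo--Bertini theorem for $d$-linear resolutions]\label{B}
Let $X\subset\P^{n+e}$ be an ACM variety with $d$-linear resolution and rational singularities, of dimension $n\ge d-1$. Then $X$ is one of the following:
\begin{itemize}
\item[(i)] a hypersurface of degree $d$;
\item[(ii)] a cone, possibly with empty vertex, over a member of one of finitely many families which depend only on $d$;
\item[(iii)] an acyclic scroll over a $(d-1)$-fold.
\end{itemize}
Case {\rm(iii)} holds whenever $e\ge D(d)$. Conversely, every acyclic scroll over a $(d-1)$-fold is ACM with $d$-linear resolution and has rational singularities.
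\end{thm}

The three cases match the three classical ones. The hypothesis on singularities is automatic for $d=2$, and cannot be omitted for $d=3$ (Example \ref{cone}).

\begin{corollary}\label{C}
Fix $d$. Outside finitely many families, a smooth ACM variety with $d$-linear resolution and of dimension $n\ge2d-1$ is either a hypersurface or a projective bundle $\P(E)\subset\P(V)$ as in Definition \ref{def}.
\end{corollary}

We say that $X$ is \emph{determinantal} if $I_X$ is generated by the $d$-minors of a matrix of linear forms which either has size $d\times(e+d-1)$, or is symmetric of size $d+1$ with $e=3$. These are the two types of presentation that occur in \cite{AHK,CK}. For $d=2$ every scroll is determinantal. This part of the classical picture does not survive.

\begin{thm}\label{D}
For every $n\ge2$ and every odd $e\ge2n+9$, there is a smooth ACM variety of dimension $n$ in $\P^{n+e}$ with $3$-linear resolution which is not determinantal.
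\end{thm}

These varieties are not linear sections of secant varieties either (Remark \ref{secant}).

Theorem \ref{A} is proved in Section \ref{S2}. We find a canonical fibration on the $d$-dimensional linear sections of $X$, using multiplier ideals, and then show that these fibrations all come from one on $X$. In Section \ref{S3} we show that a fibration over a base of small dimension forces an equation of small degree. This gives Theorem \ref{B}, after which we construct the examples. Section \ref{S4} contains comments and open questions.

\section{Property $\N_{d,e}$ and Fibrations}\label{S2}

\subsection{Adjoint sections: basic properties and an example}

\begin{lemma}\label{basic}
Let $X\subset\P^{n+e}$ be a variety of dimension $n$.
\begin{itemize}
\item[(a)] If $n\ge2$, $t\ge1$ and $X'$ is a general hyperplane section, then $p_{t+1}(X)=0$ if and only if $p_t(X')=0$.
\item[(b)] We have $p_t(X)\neq0$ for $t\ge n+1$. If $n\ge1$ and $p_n(X)=0$, then $X$ is linear.
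\item[(c)] If $X$ has property $\N_{d,e}$ and $n\ge d$, then $p_{n-d+1}(X)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The preimage $Y'\subset Y$ of $X'$ is a resolution of $X'$. The restriction map
\[H^0(K_Y+(t+1)H)\to H^0(K_{Y'}+tH)\]
is onto by Kawamata--Viehweg vanishing. Conversely, a given nonzero section does not vanish on a general $Y'$.

(b) The ramification divisor of a general projection $Y\to\P^n$ lies in $|K_Y+(n+1)H|$. If $p_n(X)=0$, then by (a) a general curve section $C$, of geometric genus $g$, satisfies $0=p_1(C)=g-1+\deg X$. Hence $\deg X=1$.

(c) The $e$-th module in the minimal resolution of $R_X$ is generated in degrees at most $e+d-1$. So $\operatorname{Ext}^e_R(R_X,R(-n-e-1))$ vanishes in degrees at most $n-d+1$. Its part of degree $t$ is $H^0(\omega_X(t))$, which contains $H^0(K_Y+tH)$ by the trace map.
\end{proof}

\begin{example}\label{sharp}
Embed $X=\P^{d-1}\times\P^{n-d+1}$ by $\cO(k,1)$. It is projectively normal, and it is $d$-regular by the K\"unneth formula. Every subvariety of degree less than $k$ is contracted by the first projection. So, for $k>D(d)$, the base in Theorem \ref{A} must have dimension $d-1$.
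\end{example}

\subsection{Quotients by curves of bounded degree}

We use the following theorem of Campana and Koll\'ar--Miyaoka--Mori, in the form given in \cite[IV.4.13]{Ko}. Suppose that $W$ is a smooth variety and $T_i\leftarrow U_i\to W$ are finitely many pairs of smooth morphisms, where $U_i\to T_i$ has irreducible fibers. Then $W$ has a rational fibration which contracts the general members of these families, and such that two general points of a general fiber $F$ are joined by a chain of at most $\dim F$ members.

Let $G$ be a projective variety and $\cX\subset\P^N\times G$ a closed subvariety. A \emph{$\delta$-curve} is an irreducible curve of degree at most $\delta$ in a fiber of $\cX\to G$. The degree bound below follows the argument of Campana and Nadel for Fano manifolds \cite{Ca,Na}.

\begin{lemma}\label{quot}
For each $\delta\ge0$ there is a rational fibration $\varphi_\delta$ of $\cX$ such that
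\begin{itemize}
\item[(a)] every $\delta$-curve through a general point lies in the fiber through that point;
\item[(b)] two general points of a general fiber $F$ are joined by a chain of general members of families of $\delta$-curves that cover $\cX$;
\item[(c)] $F$ lies in a fiber of $\cX\to G$, and $\deg F\le(m\delta)^m$ if $m=\dim F>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The $\delta$-curves form finitely many irreducible families. Keep those which cover $\cX$. After shrinking its base, the normalization of each one is a smooth projective family $\overline U_i\to T_i$ over a smooth variety. Let $U_i\subset\overline U_i$ be the open set where the map to $\cX$ is smooth. The quoted theorem, applied to the smooth locus of $\cX$, gives $\varphi_\delta$ with property (b), and with chains of length at most $m$. A $\delta$-curve through a general point belongs to a covering family, so it is a limit of contracted curves. This gives (a). The first assertion of (c) follows from (b).

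For the degree bound, restrict the families to $F$. They keep their smoothness properties, since $F$ is general. Let $\Gamma\in|\cO_F(k)|$, and let $y,y'$ lie in the image of one curve $U_t$. We claim that
\begin{equation}\label{prod}
\mult_{y'}\Gamma\ge\mult_y\Gamma-k\delta.
\end{equation}
Let $a$ be the order of the pullback of $\Gamma$ along the complete curve $\overline U_t$. This curve has trivial conormal bundle in the family. So the term of order $a$ in the equation of $\Gamma$ is a nonzero section of a direct sum of copies of $\cO_{\overline U_t}(kH)$. It vanishes to order at least $\mult_y\Gamma-a$ at a point over $y$. Hence $a\ge\mult_y\Gamma-k\delta$. Since the family is smooth over $F$ at a point over $y'$, we also have $\mult_{y'}\Gamma\ge a$. This proves \eqref{prod}.

Suppose that $\deg F>(m\delta)^m$. Counting sections gives, for $k\gg0$, a divisor $\Gamma$ with multiplicity greater than $km\delta$ at a fixed general point of $F$. By \eqref{prod}, applied along chains, $\Gamma$ contains a dense subset of $F$. This is absurd.
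\end{proof}

By (a) and (b), the fibers of $\varphi_\delta$ are contained in those of $\varphi_{\delta'}$ when $\delta\le\delta'$.

\subsection{Extending adjoint sections from a fiber}

The next result is modeled on extension theorems for pluricanonical forms from birationally bounded fibers; see \cite{CJ} and \cite[Theorem 1.5]{CL}. Its proof uses the Angehrn--Siu method of cutting down non-klt loci. We refer to \cite[Chapters 9 and 10]{La} for this method and for the standard facts on multiplier ideals.

\begin{proposition}\label{ext}
For all $q,D\ge1$ there is an integer $\theta=\theta(q,D)$ with the following property. Let $X\subset\P^N$ be a variety of dimension $q$, and let $X\dashrightarrow B$ be a rational fibration whose general fiber $F$ has degree at most $D$. Suppose that every irreducible curve of degree at most $\theta$ through a general point lies in the fiber through that point. If $p_1(X)=0$, then $p_1(F)=0$.
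\end{proposition}

\begin{proof}
We may assume that $\dim B>0$. Put $m=\dim F$.

\smallskip
\noindent\emph{Step 1: choice of a model.}
We claim that there are a constant $0<\eta<1$, depending only on $q$ and $D$, a resolution $Y\to X$ on which the fibration is a morphism $f$, and a smooth dense open set $B^0\subset B$ over which $f$ is smooth, such that
\begin{equation}\label{klt}
\text{for $z\in B^0$ and $\lambda\le\eta$, every effective $\Theta\sim_\Q\lambda H$ on $Y_z=f^{-1}(z)$ is klt.}
\end{equation}
This is trivial if $m=0$. Otherwise, $F$ spans a space of dimension at most $m+D-1$, so it belongs to a bounded family. Stratify the corresponding Hilbert schemes into finitely many pieces, each carrying a simultaneous resolution with a relatively very ample class $A$. On these resolutions $H\cdot A^{m-1}$ is bounded by a constant $c$. So $\Theta$ has multiplicity at most $\lambda c$ at every point, and it is klt if $\lambda c<1$. Over an open subset of $B$ we can trivialize the spans of the fibers and pull back one of these simultaneous resolutions. A suitable smooth compactification of the result is $Y$.

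Choose a dense open set $X^0\subset X$, over which $Y\to X$ is an isomorphism, at whose points the hypothesis on curves holds. We regard $X^0$ as a subset of $Y$, and shrink so that $f(X^0)=B^0$. From now on $\Nklt(\Delta)$ denotes the non-klt locus of $(Y,\Delta)$ inside $f^{-1}(B^0)$.

\smallskip
\noindent\emph{Step 2: if $\Delta\sim_\Q\lambda H$ is effective and $\lambda\le\eta$, then $\Nklt(\Delta)$ is a union of fibers.}
Let $v$ be a divisorial valuation of log discrepancy at most $0$, with center $W\subset f^{-1}(B^0)$. By \eqref{klt}, $W$ does not dominate $B$. So the restriction of $v$ to $\C(B)$ is nontrivial. It is therefore a multiple of the order along a prime divisor $P$ on a smooth proper birational model $B'\to B^0$.

Put $Y'=Y\times_BB'$, and let $Y'_P$ be the preimage of $P$. Near the fiber $Y'_z$ over a general $z\in P$, the crepant pullback of $\Delta$ has the form $aY'_P+\Delta'$, where $\Delta'$ is effective and does not contain $Y'_z$. By \eqref{klt}, $\Delta'|_{Y'_z}$ is klt. By inversion of adjunction, $\Delta'|_{Y'_P}$ is klt and $(Y',Y'_P+\Delta')$ is plt near $Y'_z$. The center of $v$ on $Y'$ meets $Y'_z$, so $a\ge1$. Thus $Y'_P$ is a non-klt place, and its image $f^{-1}(f(W))$ lies in $\Nklt(\Delta)$.

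\smallskip
\noindent\emph{Step 3: cutting down to one fiber.}
Fix a rational number $\epsilon>0$ with $q\epsilon\le\eta$, and take $\theta\ge(q/\epsilon)^q$.

Let $Z\subset B^0$ be closed, irreducible and of positive dimension. Put $W=f^{-1}(Z)$ and $g=\dim W$, and let $\overline W\subset X$ be the closure of the image of $W$. A general curve section of $\overline W$ meets $X^0$ and is not contained in a fiber. Hence $\deg\overline W>\theta$, and $\epsilon^g\deg\overline W>g^g$. So, for a smooth point $x\in W\cap X^0$ and large divisible $k$, some nonzero section $\gamma$ of $\cO_{\overline W}(k\epsilon)$ vanishes to order greater than $kg$ at $x$.

Taking $Z=B^0$, we get $\Delta\sim_\Q\epsilon H$ with $\Nklt(\Delta)\ne\emptyset$. Now suppose that $\Delta\sim_\Q\lambda H$, that $\lambda+\epsilon\le\eta$, and that $W=f^{-1}(Z)$ is an irreducible component of $\Nklt(\Delta)$ with $\dim Z>0$. Scale $\Delta$ down until it is log canonical, but not klt, at the generic point of $W$. Choose a general $x\in W$, and $\gamma$ as above. For large $k$, the section $\gamma$ lifts to $X$ and $\mathcal I_{\overline W/X}(k\epsilon)$ is globally generated. Let $\Gamma$ be $1/k$ times the divisor on $Y$ of a general lift, and put
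\[\Delta_1=(1-\epsilon')\Delta+\Gamma,\qquad 0<\epsilon'\ll1.\]

The pair $(Y,\Delta_1)$ is not klt at $x$. Indeed, on a log resolution of $\Delta$, take a divisor $P$ of log discrepancy $0$ with center $W$. Its fiber $P_x$ has codimension $g$ in $P$, and the pullback of $\Gamma$ to $P$ has multiplicity greater than $g$ along $P_x$. By adjunction, $(Y,\Delta+\Gamma)$ is not log canonical at $x$. The same then holds for $\Delta_1$.

On the other hand, $(1-\epsilon')\Delta$ is klt near $x$. By Bertini's theorem $\Nklt(\Delta_1)\subset W$ near $x$, and the inclusion is strict because $\Gamma$ does not contain $W$. By Step 2, $\Nklt(\Delta_1)$ has an irreducible component $f^{-1}(Z_1)$ with $Z_1\subsetneq Z$.

After at most $\dim B$ steps in all, we obtain $\Delta\sim_\Q\lambda H$ with $\lambda\le q\epsilon\le\eta$, such that a single fiber $Y_z$ is an irreducible component of $\Nklt(\Delta)$. By Step 2 it is a connected component.

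\smallskip
\noindent\emph{Step 4: extension.}
The class $H$ is nef and big on every fiber over $B^0$. By Kawamata--Viehweg vanishing, $f_*\cO(K_Y+H)$ is locally free of rank $p_1(F)$ on $B^0$ and commutes with base change. So every section of $K_{Y_z}+H$ extends to a neighborhood of $Y_z$. In particular it extends to the connected component, supported on $Y_z$, of the scheme defined by the multiplier ideal $\mathcal J(\Delta)$. Extend it by zero on the other components. Since $\lambda<1$, Nadel vanishing gives $H^1(Y,\cO(K_Y+H)\otimes\mathcal J(\Delta))=0$, and the section extends to $Y$. Hence $p_1(X)\ge p_1(F)$.
\end{proof}

\subsection{From linear sections to the whole variety}

The constants obtained so far depend on the dimension. We now remove this dependence.

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{basic}(c) we may assume that $p_{n-d+1}(X)=0$. We may also assume $X\ne\P^N$. By Lemma \ref{basic}(b), assertion (a) follows from (c).

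For $q\le n$, let $G_q$ be the Grassmannian of linear spaces $\Lambda\subset\P^N$ of codimension $n-q$, and put
\[\cX_q=\{(x,\Lambda):x\in X\cap\Lambda\}\subset\P^N\times G_q.\]
Define $\delta_0=0$ and
\[D_j=\max\{1,((d+1)\delta_j)^{d+1}\},\qquad \delta_{j+1}=\max\{D_j,\theta(d,D_j)\}.\]
We prove the theorem with $D(d)=D_d$.

\smallskip
\noindent\emph{Step 1: sections of dimension $d$.}
The fibers of $\varphi_{\delta_0},\dots,\varphi_{\delta_{d+1}}$ on $\cX_d$ are nested and have dimension at most $d$. So $\varphi_{\delta_j}$ and $\varphi_{\delta_{j+1}}$ have the same general fibers for some $j\le d$. Let $F(x,\Lambda)\subset X\cap\Lambda$ be the common fiber through a general point $(x,\Lambda)$. By Lemma \ref{quot}, it has degree at most $D_j$, and
\begin{equation}\label{gap}
\text{every irreducible curve of degree $\le\delta_{j+1}$ in $X\cap\Lambda$ through $x$ lies in $F(x,\Lambda)$.}
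\end{equation}
Lemma \ref{basic}(a) gives $p_1(X\cap\Lambda)=0$. Hence, by Proposition \ref{ext},
\begin{equation}\label{van}
p_1(F(x,\Lambda))=0.
\end{equation}
Write $\dim F(x,\Lambda)=d-b$. By \eqref{van}, $d-b\ge1$. If $n=d$ we are done, so let $n>d$.

\smallskip
\noindent\emph{Step 2: sections of dimension $d+1$.}
Let $F^+(x,\Lambda^+)$ denote the fibers of $\varphi_{\delta_j}$ on $\cX_{d+1}$. They also have degree at most $D_j$. We claim that, for a general flag $x\in\Lambda\subset\Lambda^+$,
\begin{equation}\label{compat}
F(x,\Lambda)=F^+(x,\Lambda^+)\cap\Lambda.
\end{equation}
Abbreviate the two fibers to $F$ and $F^+$. A covering family of $\delta_j$-curves on $\cX_d$ gives one on $\cX_{d+1}$, by letting $\Lambda^+\supset\Lambda$ vary. So $F\subset F^+$ by Lemma \ref{quot}(a),(b).

Now $\Lambda$ is a general hyperplane of $\Lambda^+$, and $x$ is a general point of $F^+\cap\Lambda$. This intersection contains $F$, so $\dim F^+\ge2$. By Bertini's theorem $F^+\cap\Lambda$ is irreducible. Its general curve sections through $x$ sweep it out, and they have degree at most $D_j\le\delta_{j+1}$. By \eqref{gap} they lie in $F$. This proves \eqref{compat}.

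\smallskip
\noindent\emph{Step 3: independence of the linear space.}
Let $X^{(2)}$ be the complement of the diagonal in $X\times X$. For $q=d,d+1$, consider the Grassmann bundle
\[P_q=\{(x,y,\Lambda)\in X^{(2)}\times G_q: x,y\in\Lambda\}\longrightarrow X^{(2)}.\]
Let $\Sigma_q\subset P_q$ be the closure of the set of triples for which $(x,\Lambda)$ is general and $y$ lies in the fiber of $\varphi_{\delta_j}$ through it. Both $\Sigma_d$ and $\Sigma_{d+1}$ are irreducible and symmetric in $x$ and $y$. By \eqref{compat}, both have codimension $b$.

The variety of flags $(x,y,\Lambda\subset\Lambda^+)$ is a projective bundle over both $P_d$ and $P_{d+1}$. The preimages of $\Sigma_d$ and $\Sigma_{d+1}$ in it are closed and irreducible of codimension $b$. By \eqref{compat} the first lies in the second, so they are equal.

It follows that if $(x,y,\Lambda)\in\Sigma_d$, then $(x,y,\Lambda')\in\Sigma_d$ for every $\Lambda'\ni x,y$ which lies with $\Lambda$ in a common $\Lambda^+$. Any two members of $G_d$ through $x$ and $y$ are connected by a sequence of such moves. Hence $\Sigma_d$ is the preimage of an irreducible closed set $\Sigma\subset X^{(2)}$ of codimension $b$. Then $\Sigma_{d+1}$ is also the preimage of $\Sigma$.

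\smallskip
\noindent\emph{Step 4: the fibration on $X$.}
For general $x$, let $\Phi(x)$ be the closure of $\{y:(x,y)\in\Sigma\}$. It has pure dimension $n-b$. For general $\Lambda$ and $\Lambda^+$ through $x$ we have
\[\Phi(x)\cap\Lambda=F(x,\Lambda),\qquad\Phi(x)\cap\Lambda^+=F^+(x,\Lambda^+).\]
These sections are irreducible of positive dimension, and they are generically transverse by Bertini's theorem. So $\Phi(x)$ is irreducible, contains $x$, and has degree at most $D_j$.

Let $(x,y)\in\Sigma$ be general, and let $\Lambda^+$ be general through $x$ and $y$. Then $\Phi(x)\cap\Phi(y)\cap\Lambda^+$ contains $F^+(x,\Lambda^+)=F^+(y,\Lambda^+)$, which has dimension $d+1-b\ge2$. Away from the line through $x$ and $y$, the space $\Lambda^+$ meets $\Phi(x)\cap\Phi(y)$ properly. Therefore $\dim(\Phi(x)\cap\Phi(y))\ge n-b$, that is, $\Phi(x)=\Phi(y)$.

Thus $x\mapsto[\Phi(x)]$ is a rational map to a Chow variety whose general fibers are the $\Phi(x)$. They satisfy (b). Since $F(x,\Lambda)$ is a general linear section of $\Phi(x)$ of codimension $n-d$, assertion (c) follows from \eqref{van} and Lemma \ref{basic}(a).
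\end{proof}

\begin{remark}
We note two consequences.
\begin{itemize}
\item[(a)] Theorem \ref{A} applies to each top-dimensional component $X'$, with its reduced structure, of any closed subscheme $X$ with property $\N_{d,e}$. Indeed $\omega_{X'}\subset\omega_X$, so the proof of Lemma \ref{basic}(c) still works.
\item[(b)] Every $d$-regular variety of dimension $n\ge D(d)+d-1$ is covered by lines. For then $\dim F\ge\deg F$, so $F$ is linear or has a finite birational projection onto a hypersurface covered by lines. Lines through general points of this hypersurface lift to lines on $F$.
\end{itemize}
\end{remark}

\section{Linear Resolutions and Scrolls}\label{S3}

\subsection{Syzygies of scrolls}

We recall the geometric technique of Kempf, Lascoux and Weyman \cite[Chapter 5]{We}. Given any sequence \eqref{ME} on a smooth projective variety $B$, regard $\RG(B,\Sym E)$ as a complex of graded $R$-modules. The sheaf $\Sym E$ is resolved by the Koszul complex with terms $\bigwedge^kM\otimes R(-k)$, whose differentials vanish modulo $V$. Hence $\RG(B,\Sym E)$ is quasi-isomorphic to a bounded minimal free complex $\mathbb F$ with
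\begin{equation}\label{KW}
\mathbb F_i=\bigoplus_{q=0}^{\dim B}H^q\Big(B,\textstyle\bigwedge^{i+q}M\Big)\otimes R(-i-q).
\end{equation}

If $X$ is ACM with $d$-linear resolution and $n\ge d-1$, then $H^i(\cO_X(j))=0$ for $i>0$ and $j\ge0$. If moreover $X$ has rational singularities, then every resolution $Y\to X$ satisfies
\begin{equation}\label{rat}
\bigoplus_{j\ge0}\RG(Y,jH)=R_X.
\end{equation}

\begin{proposition}\label{scroll}
Consider a sequence \eqref{ME} on a smooth projective variety $B$ of dimension $d-1$, with $E\ne0$ and $\operatorname{rank}M=e+d-1\ge d$. Let $X\subset\P(V)$ be the image of $\P(E)$. The following are equivalent.
\begin{itemize}
\item[(a)] $H^i(\cO_B)=0$ for $i>0$, and $\bigwedge^jM$ is acyclic for $1\le j\le d-1$.
\item[(b)] The map $\pi:\P(E)\to X$ is birational, and $X$ is ACM with $d$-linear resolution and rational singularities.
\end{itemize}
In this case $X$ has codimension $e$.
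\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b): By \eqref{KW}, $\mathbb F_i=0$ for $i<0$ and $\mathbb F_0=R$. So $\RG(B,\Sym E)=R_X$, and $\mathbb F$ is its minimal resolution. Moreover, $\mathbb F_1$ is generated in degree $d$, and $\mathbb F_i$ in degrees at most $i+d-1$. By minimality the resolution is $d$-linear, with
\[\mathbb F_i=H^{d-1}\Big(\textstyle\bigwedge^{i+d-1}M\Big)\otimes R(-i-d+1)\qquad(i\ge1).\]
Its length is at most $e$, while $\operatorname{codim}X\ge\dim\P(V)-\dim\P(E)=e$. Hence $X$ is ACM of codimension $e$, and $\pi$ is generically finite. In large degrees, the equality $\RG(B,\Sym E)=R_X$ gives $\mathbf R\pi_*\cO_{\P(E)}=\cO_X$. So $\pi$ is birational and $X$ has rational singularities.

(b)$\Rightarrow$(a): By \eqref{rat}, $\mathbb F$ is the minimal resolution of $R_X$. Its only generator of degree less than $d$ is that of $\mathbb F_0$. By \eqref{KW}, this is (a).
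\end{proof}

\begin{example}
The choice $B=\P^{d-1}$ and $M=\cO(-1)^{e+d-1}$ satisfies (a). It gives varieties defined by the maximal minors of a $d\times(e+d-1)$ matrix of linear forms.
\end{example}

\subsection{Classification of ACM $d$-linear varieties}

A linearly normal variety swept out by a pencil of divisors with small spans lies on quadrics. The next result extends this familiar fact to bases of any dimension.

\begin{proposition}[Fibrations force equations]\label{eq}
Let $X\subset\P^N$ be a variety whose resolutions satisfy \eqref{rat}, and let $X\dashrightarrow B$ be a rational fibration with $\dim B=b$. Suppose that the union of the linear spans of the general fibers is not dense in $\P^N$. Then $X$ lies on a hypersurface of degree $b+1$.
\end{proposition}

\begin{proof}
Choose $B$ smooth and projective, and such that the spans define a morphism to a Grassmannian. This gives a sequence \eqref{ME}, and the image $Z$ of $\P(E)$ is a proper subvariety of $\P^N$. Choose a resolution $Y\to X$ with a morphism $f:Y\to B$. The map $V\otimes\cO_Y\to\cO_Y(H)$ kills $f^*M$, since it does so generically. So it factors through $f^*E$, and we obtain a morphism
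\[\mathbb F\simeq\RG(B,\Sym E)\longrightarrow\bigoplus_{j\ge0}\RG(Y,jH)=R_X\]
in the derived category of graded $R$-modules. It sends $1$ to $1$. As $\mathbb F$ is a bounded free complex, this morphism is represented by a map $\psi:\mathbb F_0\to R_X$ which kills the image of $\mathbb F_1$.

Lift $\psi$ to a graded map $\widetilde\psi:\mathbb F_0\to R$. The composite $\mathbb F_1\to R$ has image in $I_X$. By \eqref{KW}, $\mathbb F_1$ is generated in degrees at most $b+1$. If $(I_X)_{\le b+1}=0$, the composite is therefore zero, and $\widetilde\psi$ induces a nonzero homomorphism
\[H_0(\mathbb F)=H^0(B,\Sym E)\longrightarrow R.\]
But the module on the left is annihilated by $I_Z\ne0$, and $R$ is torsion free. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The converse statement is contained in Proposition \ref{scroll}. If $n=d-1$, that proposition, applied to $B=Y$ and $E=\cO_Y(H)$, shows that we are in case (iii). So let $n\ge d$. If $e=1$ we are in case (i).

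Suppose that $e\ge D(d)$, and take the fibration of Theorem \ref{A}. A general fiber spans a space of dimension at most $\dim F+D(d)-1$. So the union of the spans has dimension at most $n+D(d)-1<n+e$. Since $X$ has no equations of degree less than $d$, Proposition \ref{eq} gives $\dim B\ge d-1$. By Theorem \ref{A}(a), $\dim B=d-1$ and $F$ is linear. On a suitable smooth projective model of $B$, the fibers thus define a sequence \eqref{ME} with $\P(E)\to X$ birational. By Proposition \ref{scroll}, $X$ is an acyclic scroll.

Finally, suppose that $2\le e<D(d)$. The degree and the Betti numbers of $X$ are determined by $d$ and $e$ (see \cite[Theorem 1.1]{AHK}), so they are bounded. The last matrix of the resolution has linear entries, because $e\ge2$. These entries span a subspace $V_0\subset V$ of bounded dimension. The transposed matrix presents the canonical module of $R_X$, whose annihilator is $I_X$. Hence $I_X$ is extended from $\Sym V_0$. So $X$ is a cone over a variety of bounded degree in $\P(V_0)$, and we are in case (ii).
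\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
A smooth nonlinear variety is not a cone with nonempty vertex. So we may assume that $X$ is an acyclic scroll. Let $\pi:\P(E)\to X$ be the birational morphism, and write $K_{\P(E)}=\pi^*K_X+\Xi$ with $\Xi\ge0$ the ramification divisor. Let $\Pi\cong\P^m$ be a general fiber of $\P(E)\to B$, so that $m=n-d+1>n/2$.

The canonical module of $R_X$ is generated in degree $m+1$, so $K_X+(m+1)H$ is nef. Its degree on a general line $\ell\subset\Pi$ is $-\Xi\cdot\ell$. Hence $\Xi$ is disjoint from $\Pi$. So $\pi$ is \'etale along $\Pi$, and $\Pi$ has trivial normal bundle in $X$.

By a theorem of Ein \cite[Theorem 1.7]{Ein}, a smooth $n$-fold containing a linear space of dimension $m>n/2$ with trivial normal bundle is a linear $\P^m$-bundle over a smooth variety. Proposition \ref{scroll} applies to this bundle.
\end{proof}

\subsection{Scrolls which are not determinantal}

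Let $B\subset\P^4$ be a smooth intersection of two quadrics, with hyperplane class $h=-K_B$. Fix a line $\ell\subset B$, so that $\ell^2=-1$. Choose distinct smooth quadrics $Q_1,\dots,Q_m$ containing $B$.

Each $Q_i$ is a hyperplane section of the Grassmannian of $2$-planes in $\C^4$. The universal subbundle restricts to the spinor bundle $\mathcal S_i$ on $Q_i$ (see \cite{Ot}). It has rank $2$ and determinant $\cO(-1)$, and it splits as $\cO\oplus\cO(-1)$ on lines. There are exact sequences
\begin{equation}\label{spin}
0\to\mathcal S_i\to\cO_{Q_i}^4\to\mathcal S_i^*\to0,\qquad
0\to\cO_{\P^4}(-2)^4\to\cO_{\P^4}(-1)^4\to\mathcal S_i\to0.
\end{equation}
Put $S_i=\mathcal S_i|_B$, so that $\bigwedge^2S_i=\omega_B$.

Tensor the resolution of $\mathcal S_i$ with that of $\mathcal S_j$ for $j\ne i$, or with that of the structure sheaf of another quadric through $B$. The two quadrics meet properly in $B$. So we get resolutions of $S_i\otimes S_j$ and of $S_i$ by sums of line bundles $\cO_{\P^4}(-k)$ with $1\le k\le4$. Hence
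\begin{equation}\label{ac}
S_i\ \text{ and }\ S_i\otimes S_j\ \ (i\ne j)\ \text{ are acyclic.}
\end{equation}
It follows that $S_i(\ell)$ has the same cohomology as $S_i(\ell)|_\ell=\cO(-1)\oplus\cO(-2)$. Its only nonzero group is $H^1(S_i(\ell))=\C\xi_i$, and $\xi_i|_\ell\ne0$. Let $M$ be the extension
\begin{equation}\label{M}
0\to\bigoplus_{i=1}^mS_i\to M\to\cO_B(-\ell)\to0
\end{equation}
with class $(\xi_1,\dots,\xi_m)$. It has rank $2m+1$, and $c_1(M^*)=mh+\ell$.

\begin{lemma}\label{bundle}
The bundle $M$ has the following properties.
\begin{itemize}
\item[(a)] $M$ and $\bigwedge^2M$ are acyclic.
\item[(b)] $M^*$ is globally generated.
\item[(c)] For every subscheme $\zeta\subset B$ of length two, the map $H^0(M^*)\to H^0(M^*|_\zeta)$ has rank at least $3m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both ends of \eqref{M} are acyclic, so $M$ is acyclic. Next, consider
\[0\to\textstyle\bigwedge^2\big(\bigoplus S_i\big)\to\bigwedge^2M\to\bigoplus S_i(-\ell)\to0.\]
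By \eqref{ac}, the only cohomology of the left term is $\bigoplus H^2(\bigwedge^2S_i)=\C^m$. The wedge product $S_i(-\ell)\otimes S_i(\ell)\to\omega_B$ is a perfect pairing. So, by Serre duality, the only cohomology of the right term is $\bigoplus H^1(S_i(-\ell))=\C^m$. On the $i$-th summand, the connecting map is the Serre duality pairing with $\xi_i$, up to sign. It is therefore an isomorphism.

(b) We have $0\to\cO(\ell)\to M^*\to\bigoplus S_i^*\to0$ and $H^1(\cO(\ell))=0$. So the sections of $\bigoplus S_i^*$ lift, and $M^*$ is globally generated off $\ell$.

The restriction of this sequence to $\ell$ is a nonsplit extension of a globally generated bundle by $\cO_\ell(-1)$. A nonzero map $M^*|_\ell\to\cO_\ell(-1)$ would split it. So $M^*|_\ell$ is globally generated, and it remains to prove that $H^1(M^*(-\ell))=0$.

By \eqref{spin} and \eqref{ac}, $H^1(S_i^*)=0$. The map $H^0(S_i^*)\to H^0(S_i^*|_\ell)=\C^3$ is onto, because $\cO\oplus\cO(1)$ cannot be generated by two sections. Hence $H^1(S_i^*(-\ell))=0$. Since $H^1(\cO_B)=0$, the required vanishing follows.

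(c) The four sections of $\mathcal S_i^*$ embed $Q_i$ in the Grassmannian. So $H^0(S_i^*)\to H^0(S_i^*|_\zeta)$ has rank at least $3$, as otherwise this embedding would be constant on $\zeta$. Now use that the sections of $\bigoplus S_i^*$ lift to $M^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Write $e=2m-1$. First let $n\ge3$, and put $r=n-1$. The construction only uses the inequalities $2\le r\le m-5$.

Let $V^*\subset H^0(M^*)$ be a general subspace of dimension $2m+1+r$. Since $r\ge\dim B$, it generates $M^*$. Dualizing gives a sequence \eqref{ME} with $\operatorname{rank}E=r$. By Lemma \ref{bundle}(a) and Proposition \ref{scroll}, the image $X$ of $\P(E)$ is ACM with $3$-linear resolution, of dimension $n$ and codimension $e$.

\smallskip
\noindent\emph{$X$ is smooth.}
Fix a subscheme $\zeta\subset B$ of length two. By Lemma \ref{bundle}(c), the subspaces $V^*$ for which $V^*\to H^0(M^*|_\zeta)$ is not injective form a set of codimension at least
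\[3m-(2m+1+r)+1=m-r\ge5.\]
The schemes $\zeta$ form a family of dimension $4$. So for a general $V^*$ the map is injective for all $\zeta$.

Choose a nonzero functional on $H^0(\cO_\zeta)$ which kills the constants. It identifies $H^0(E|_\zeta)^*$ with $H^0(E^*|_\zeta)\subset V^*\otimes H^0(\cO_\zeta)$. The annihilator of the image of $V$ becomes
\[H^0(E^*|_\zeta)\cap V^*=\ker\big(V^*\to H^0(M^*|_\zeta)\big)=0.\]
Thus $V\to H^0(E|_\zeta)$ is onto for every $\zeta$, and $\P(E)\to\P(V)$ is an embedding.

\smallskip
\noindent\emph{$X$ is not determinantal.}
The class $A=K_X+(n-1)H$ is the pullback of $K_B+\det E=(m-1)h+\ell$. So
\begin{equation}\label{odd}
A^2\cdot H^{n-2}=4(m-1)^2+2(m-1)-1
\end{equation}
is odd. Suppose that $X$ is determinantal. Since $e\ne3$, its ideal is generated by the maximal minors of a linear matrix $\cO(-1)^{e+2}\to\cO^3$. This matrix has rank exactly $2$ on $X$, since all its $3$-minors would be singular at a point of smaller rank. Its cokernel is thus a line bundle $L$ on $X$. The dual of the Eagon--Northcott complex resolves the $(e-1)$-st symmetric power of the cokernel \cite[Section A2.6]{Ei}, and this gives $\omega_X(n-1)\cong L^{\otimes(e-1)}$. As $e-1$ is even, this contradicts \eqref{odd}.

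\smallskip
Finally let $n=2$, so that $m\ge7$. Take a general hyperplane section $X'$ of the threefold obtained with $r=2$. It is smooth and ACM with $3$-linear resolution. By \eqref{odd}, $(K_{X'}+H)^2$ is odd, so the same argument shows that $X'$ is not determinantal.
\end{proof}

\begin{remark}\label{secant}
These varieties are not linear sections, of the expected dimension, of any $q$-secant variety $S^q(W)$ with $q\ge2$. Such a secant variety would have codimension $e$ and degree $\binom{e+2}{2}$. The bound $\deg S^q(W)\ge\binom{e+q}{q}$ of Ciliberto--Russo \cite[Theorem 4.2]{CR} then forces $q=2$, with equality in the bound. By \cite[Theorem 1.1]{CK}, $S^2(W)$ would be determinantal, and so would its linear sections.
\end{remark}

\section{Comments and Further Questions}\label{S4}

\noindent\textsf{I. Effective bounds.}
We have not computed $D(d)$. The only step without an explicit constant is the simultaneous resolution in Proposition \ref{ext}. For smooth varieties with $d=3$, one can avoid $D(d)$ by using \cite{KP}.

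\begin{corollary}
A smooth ACM variety with $3$-linear resolution, of dimension $n\ge4$ and codimension $e\ge2$, is a projective bundle over a surface as in Definition \ref{def}.
\end{corollary}

\begin{proof}
We have $\operatorname{reg}\cO_X=2$ and $H^1(\cO_X)=0$. By \cite[Theorem 1.1]{KP}, $X$ is then a del Pezzo manifold, a variety with first reduction $(\P^4,\cO(2))$, a quadric fibration over a curve, or a linear projective bundle over a surface. In the first two cases the sectional genus is $1$ and $5$ respectively, whereas it equals $\binom{e+1}{2}$ for $X$. In the third case $X$ lies on a quadric, by Proposition \ref{eq}. In the last case Proposition \ref{scroll} applies.
\end{proof}

\begin{question}
What is the largest codimension of a variety as in Theorem \ref{B} which is not an acyclic scroll? For $d=2$ it is $3$.
\end{question}

\medskip
\noindent\textsf{II. Non-rational singularities.}
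Theorem \ref{A} holds for all varieties, but Theorem \ref{B} needs a hypothesis on singularities.

\begin{example}\label{cone}
The maximal minors of a general $3\times(e+2)$ linear matrix on $\P^{e+1}$ define a smooth curve of genus $\binom{e+1}{2}$. Cones over it are ACM with $3$-linear resolution, and $e$ can be arbitrarily large. They are not acyclic scrolls, since their singularities are not rational.
\end{example}

\begin{question}
These cones are still swept out by linear spaces of codimension at most $d-1$. Is this true of every ACM $d$-linear variety with $e\gg d$?
\end{question}

\medskip
\noindent\textsf{III. Bases of acyclic scrolls.}
For large codimension, Theorem \ref{B} reduces the classification to a problem about vector bundles in dimension $d-1$. Theorem \ref{D} shows that this problem has solutions on bases other than $\P^{d-1}$.

\begin{question}
Which $(d-1)$-folds are bases of acyclic scrolls of arbitrarily large codimension? In particular, does every surface with $p_g=q=0$ occur, up to birational equivalence?
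\end{question}

\end{document}
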